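# The approximability of stable matching with forced and forbidden edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cseh and Manlove proved that minimising the number of blocking edges in a marriage instance with $n$ agents and forced or forbidden edges is NP-hard to approximate within $n^{1-\varepsilon}$. We raise this bound to $\Omega(n)$. For forced edges we give a matching $O(n)$-approximation, so the optimal ratio is $\Theta(n)$. For forbidden edges we rule out every $O(n)$ ratio under the Unique Games Conjecture, and we give an $O(n^{3/2})$-approximation. The same construction yields optimal exponents for two older problems: the lower bound for almost stable roommates rises from $n^{1/2-\varepsilon}$ to $n^{1-\varepsilon}$, and that for almost stable maximum matchings from $n^{1-\varepsilon}$ to $n^{2-\varepsilon}$. Finally, we show that finding a stable roommates matching that violates the fewest restrictions is equivalent to Min 2CNF Deletion.

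## 1. Problems and results

An instance is a graph with $n$ agents, $m$ edges and maximum degree $\Delta$. Each agent strictly ranks its incident edges. The prefix SM means that the graph is bipartite, with sides called men and women. The prefix SR allows any graph.

Given a matching $M$, an agent *wants* an incident edge if it is unmatched or strictly prefers that edge to its edge in $M$. An edge *blocks* $M$ if both ends want it. We write $\mathrm{bp}(M)$ for the number of blocking edges, and call $M$ *stable* if $\mathrm{bp}(M)=0$.

An instance may specify a set $P$ of *forbidden* edges and a matching $Q$ of *forced* edges, with $P\cap Q=\emptyset$. A matching is *feasible* if it contains $Q$ and avoids $P$. Forbidden edges can block.

- **SM-Restricted** asks for a feasible matching minimising $\mathrm{bp}$. The cases $P=\emptyset$ and $Q=\emptyset$ are **SM-Forced** and **SM-Forbidden**. **SR-Forced** is defined analogously.
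- **Min-BP-SR** asks for a matching minimising $\mathrm{bp}$ in a general graph without restricted edges.
- **Max-SM** asks for a maximum-cardinality matching minimising $\mathrm{bp}$ in a bipartite graph.
- **Min-Violations** asks, in an SR instance that has a stable matching, for a stable matching minimising $|M\cap P|+|Q\setminus M|$.

### Previous results

Cseh and Manlove [9] proved that SM-Forced and SM-Forbidden are NP-hard to approximate within $n^{1-\varepsilon}$. For a single forced edge they proved NP-hardness of exact solution. They gave no approximation algorithm for these problems. For Min-Violations they proved hardness within $2-\varepsilon$ under the Unique Games Conjecture (UGC), and called its approximability "one of the most striking open questions".

Min-BP-SR is NP-hard to approximate within $n^{1/2-\varepsilon}$ (Abraham, Biró and Manlove [1]) and has an $O(\Delta)$-approximation (Biró, Manlove and McDermid [4]). Max-SM is NP-hard to approximate within $n^{1-\varepsilon}$ (Biró, Manlove and Mittal [5]; see also [16]). These two lower bounds are still the ones quoted in 2026 [14]. Later work established parameterized hardness [7, 8, 17]. I know of no improvement to any of these bounds as functions of $n$.

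### New results

All algorithms below run in polynomial time.

**Theorem 1.**

(a) There is a constant $c>0$ such that SM-Forced and SM-Forbidden are NP-hard to approximate within $cn$, even with complete preference lists.

(b) SR-Forced, and hence SM-Forced, has a $2\Delta$-approximation.

Thus, unless P = NP, the optimal ratio for forced edges is $\Theta(n)$ in both the marriage and the roommates setting.

**Theorem 2.**

(a) If SM-Forbidden with complete lists has a $Cn$-approximation for a constant $C$, then Directed Feedback Vertex Set has a $(1+9C)$-approximation. Hence, assuming the UGC and P ≠ NP, SM-Forbidden has no $O(n)$-approximation.

(b) For SM-Restricted one can find a feasible matching with at most $20\sqrt{m\Delta\cdot\mathrm{OPT}}$ blocking edges. This is an $O(n^{3/2})$-approximation.

**Theorem 3.** For every $\varepsilon>0$ it is NP-hard to approximate

(a) SM-Forced within $n^{1-\varepsilon}$, even with one forced edge and complete lists;

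(b) Min-BP-SR within $n^{1-\varepsilon}$, even with complete lists;

(c) Max-SM within $n^{2-\varepsilon}$.

All three exponents are optimal. For (a) and (b) this follows from Theorem 1(b). For (c), all stable matchings have the same size. So either a stable matching is optimal, or $\mathrm{OPT}\ge1$ and any maximum matching is an $m$-approximation.

**Theorem 4.** Min-Violations and Min 2CNF Deletion reduce to each other by reductions that preserve the optimum and do not increase the cost of solutions. The reduction to Min-Violations uses only forbidden edges. Hence Min-Violations has a randomised $O(\sqrt{\log n})$-approximation and, assuming the UGC and P ≠ NP, no constant-factor approximation.

We do not determine the exact ratio for SM-Forbidden. The remark in Section 4 describes an obstacle to doing so.

## 2. Gadgets

### Networks

A *network* is a directed acyclic graph with sources, sinks and inner nodes. It defines a bipartite graph as follows.

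- A source $z$ is a man $z^+$, and a sink $z$ is a woman $z^-$.
- An inner node $z$ consists of a woman $z^-$ and a man $z^+$, joined by their *own edge*.
- An arc $y\to z$ is the edge $y^+z^-$.

Perfect matchings correspond to systems of disjoint directed paths linking all sources to all sinks. Nodes on these paths are *used*. Every unused inner node is matched by its own edge.

An inner node has *type L* if its man ranks the own edge first and its woman ranks it last. It has *type R* if its woman ranks the own edge first and its man ranks it last.

Fix an integer $\ell$. An *L-track* or *R-track* is a directed path of $\ell$ inner nodes of that type, each with exactly one incoming and one outgoing arc. Long alternating paths were also used to amplify instability in [16].

A *conflict* between an L-track and an R-track consists of $\ell^2$ extra edges, joining every man of the L-track to every woman of the R-track. Each of these agents ranks its conflict edges below its own edge and above its arc.

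Two facts are immediate.

**(F1)** If both tracks of a conflict are used, all its $\ell^2$ edges block. If either track is unused, none of them blocks.

**(F2)** In a perfect matching, the own edge of a node of type L or R never blocks, because one of its ends ranks it last.

### Penalising unmatched agents

To *complete the lists* means to add all missing edges and rank them below all existing edges. In the bipartite case only man–woman edges are added. The following construction is from [9]. We need its cost per uncovered agent.

**Lemma 5.** Let $H$ be a bipartite instance, possibly with forbidden edges, and let $D\ge1$. One can add $2D$ agents and obtain an instance with complete lists in which the new restrictions are all forced edges or, if desired, all forbidden edges, such that:

1. Every feasible perfect matching of $H$ extends to a feasible matching with the same blocking edges.
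2. Let $M$ be feasible, and suppose $N=M\cap E(H)$ leaves $r$ agents of $H$ uncovered. Then $\mathrm{bp}(M)\ge rD$, and every edge blocking $N$ in $H$ blocks $M$.

*Proof.* Add men $x_1,\dots,x_D$ and women $y_1,\dots,y_D$. Each agent of $H$ appends the new agents of the opposite side to its list. The man $x_i$ lists all women of $H$ and then $y_i$. The woman $y_i$ lists all men of $H$ and then $x_i$. Complete the lists. Either force all edges $x_iy_i$, or forbid all edges between $H$ and the new agents.

For (1), add the edges $x_iy_i$. Agents of $H$ then want only edges of $H$, and nobody wants an edge added during completion.

For (2), no new agent is matched into $H$. An agent of $H$ uncovered by $N$ therefore blocks with all $D$ new agents of the opposite side. Also, each agent of $H$ wants the same edges of $H$ under $M$ as under $N$. ∎

## 3. Proofs of Theorems 1(a) and 3

We use the following form of the PCP theorem [12]. Consider 3CNF formulas with $s$ clauses, in which each clause has three distinct variables and each variable occurs in exactly five clauses. For some constant $\delta\in(0,1)$, it is NP-hard to distinguish two cases:

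- **Yes:** the formula is satisfiable.
- **No:** every assignment violates at least $\delta s$ clauses.

We may assume that $s$ exceeds any fixed constant.

### The core instance

For each variable, create a gadget consisting of a source and a sink joined by two parallel L-tracks, one for each truth value. For each clause, create a gadget consisting of a source and a sink joined by three parallel R-tracks, one for each literal. Sources and sinks rank their arcs arbitrarily.

Put a conflict between the track of each literal occurrence and the variable track that makes this literal false. Call the resulting instance $H$. It has a perfect matching, and its number of agents is
$$\tfrac{3s}{5}(4\ell+2)+s(6\ell+2)\le 12s\ell .$$
Put $\gamma=\delta/15$.

**Lemma 6.** In the Yes case, $H$ has a perfect matching with at most $9s$ blocking edges. In the No case, every matching of $H$ leaves at least $\gamma s$ agents uncovered or has at least $\ell^2$ blocking edges.

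*Proof.* In the Yes case, use the variable tracks of a satisfying assignment and the track of one true literal in each clause. By (F1) and (F2), no conflict edge or own edge blocks. An arc inside a used track is in the matching. An arc inside an unused track has an end matched to its first choice. So only arcs at sources and sinks can block, and there are $4\cdot\frac{3s}5+6s\le9s$ of them.

In the No case, let $N$ leave $r<\gamma s$ agents uncovered. The variable gadgets contain equally many men and women, and their women have no neighbours outside these gadgets. Every conflict edge has its man in a variable gadget. Hence $N$ contains at most $r$ conflict edges.

Call a gadget *intact* if $N$ matches it perfectly within itself. A gadget that is not intact contains an uncovered agent or an end of a conflict edge of $N$. So at most $3r$ gadgets are not intact.

Each intact gadget uses exactly one track. Read an assignment from the intact variable gadgets and extend it arbitrarily. At most $15r<\delta s$ clauses have a non-intact gadget or a variable with a non-intact gadget. Therefore some violated clause has an intact gadget and three intact variable gadgets. Its used track conflicts with a used variable track, and (F1) gives $\ell^2$ blocking edges. ∎

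From now on in this section, $\ell\ge s^2$ and $D=s\ell$. Thus $H$ has at most $12D$ agents, and $\ell^2\ge sD$.

### Proof of Theorem 1(a)

Take $\ell=s^2$ and apply either version of Lemma 5 to $H$. Then $n\le14D$. In the Yes case, $\mathrm{OPT}\le9s$. In the No case,
$$\mathrm{OPT}\ge\min(\gamma sD,\ell^2)=\gamma sD .$$
The ratio between these bounds is $\gamma D/9\ge\gamma n/126$. So $c=\gamma/127$ works. ∎

### Proof of Theorem 3

Take $\ell=s^t$ with $t=\max(2,\lceil4/\varepsilon\rceil)$. Every instance below has $n\ge\ell$, so $n^\varepsilon\ge s^4$.

**(c)** Use $H$ itself. Its maximum matchings are perfect, so Lemma 6 gives a gap of
$$\frac{\ell^2}{9s}\ge\frac{n^2}{1296s^3}>n^{2-\varepsilon}.$$

**(a)** Add men $X=\{x_1,\dots,x_{2D}\}$, women $Y=\{y_1,\dots,y_{2D}\}$, a woman $p$ and a man $q$. Every man of $H$ appends $Y$ to his list. The new lists, with each set ordered arbitrarily, are:

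- $x_i$: first $y_i$, then $p$, then $Y\setminus\{y_i\}$.
- $y_i$: first the men of $H$, then $X\setminus\{x_i\}$, then $x_i$.
- $p$: first $X$, then $q$.
- $q$: only $p$.

Complete the lists and force $pq$.

A perfect matching of $H$ extends by $pq$ and all edges $x_iy_i$. This creates no new blocking edge, because every new man has his first choice and agents of $H$ want only edges of $H$.

*Claim. If $pq\in M$ and $M\cap E(H)$ is not a perfect matching of $H$, then $\mathrm{bp}(M)\ge D$.*

Whenever $x_iy_i\notin M$, the edge $x_ip$ blocks. So we may assume that $x_iy_i\in M$ for more than $D$ indices $i$. Some man of $H$ is uncovered by $M\cap E(H)$. He and the $2D$ men of $X$ cannot all be matched into $Y$, so one of these men is not. That man wants every edge to $Y$, and he blocks with every $y_i$ that is matched to $x_i$. This proves the claim.

If $M\cap E(H)$ is perfect in the No case, then $\mathrm{bp}(M)\ge\ell^2\ge D$. So $\mathrm{OPT}\le9s$ in the Yes case and $\mathrm{OPT}\ge D$ in the No case. Since $n\le20D$, the gap is at least $n/(180s)>n^{1-\varepsilon}$.

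**(b)** Start from the construction in (a) before completion, and force nothing. Make $q$ the element $0$ of a set $Z=\mathbb Z_{2D+1}$ of agents, whose other members are new. Agent $i\in Z$ lists $i+1,i+2,\dots,i+2D$ in this order, and $q$ keeps $p$ ahead of this list. Complete the lists to a complete graph. The two ranks within $Z$ of any edge of $Z$ sum to $2D+1$.

In the Yes case, extend the matching from (a) by the pairs $\{i,i+D\}$ for $1\le i\le D$. Agents of $Z$ then want only edges of rank at most $D$ within $Z$, so no edge of $Z$ blocks. Nobody wants an edge added during completion. Hence $\mathrm{OPT}\le9s$.

In the No case, if $pq\in M$, the argument in (a) applies unchanged and gives $\mathrm{bp}(M)\ge D$. Suppose $pq\notin M$, and let $\mu\le D$ edges of $M$ lie within $Z$. Count the pairs consisting of an agent and an edge of $Z$ that it wants. Each matched pair within $Z$ contributes $2D-1$, and each other agent of $Z$ contributes $2D$. There are $D(2D+1)-\mu$ non-matching edges in $Z$. So the number of edges wanted by both ends is at least
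$$\mu(2D-1)+2D(2D+1-2\mu)-\big(D(2D+1)-\mu\big)=D(2D+1-2\mu)\ge D .$$
Again $n\le20D$, and the gap is as in (a). ∎

## 4. Proof of Theorem 2(a)

We reduce from a more general problem, which we call **Threshold Deletion**. Its input is a set $I$ of items, an integer $T$ in unary, and constraints $(u,i,v,j)$ with $u,v\in I$ and $i,j\in\{1,\dots,T\}$. Such a constraint prohibits the combination
$$f(u)\ge i\quad\text{and}\quad f(v)\le j .$$
The task is to delete as few items as possible so that the remaining items have a labelling $f$, with values in $\{1,\dots,T\}$, satisfying all constraints among them.

Directed Feedback Vertex Set is a special case. Take the vertices as items, put $T=|I|$, and include $(u,t,v,t)$ for every arc $u\to v$ and every $t$. These constraints say exactly that $f(u)<f(v)$.

**Proposition 7.** Let $g$ be nondecreasing. An $n\,g(n)$-approximation for SM-Forbidden with complete lists gives a $\big(1+9g(768|I|^3T^2)\big)$-approximation for Threshold Deletion.

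Under the UGC, Directed Feedback Vertex Set is NP-hard to approximate within any constant [15, 18]. So Proposition 7 implies Theorem 2(a).

*Proof.* Put $\ell=16|I|^2T$ and $D=16|I|T\ell$, so that $\ell^2=|I|D$. For each $k\in\{0,\dots,|I|\}$ we build a network.

**Ladders.** Each item $v$ has a *ladder* with source $\sigma_v$ and sink $\tau_v$. It consists of a left rail and a right rail,
$$\sigma_v\to A_{v,1}\to\lambda_{v,1}\to A_{v,2}\to\lambda_{v,2}\to\cdots\to A_{v,T}\to\lambda_{v,T},$$
$$\rho_{v,1}\to B_{v,1}\to\rho_{v,2}\to B_{v,2}\to\cdots\to\rho_{v,T}\to B_{v,T}\to\tau_v,$$
together with *rungs* $\lambda_{v,t}\to\rho_{v,t}$. Each $A_{v,t}$ is an L-track and each $\lambda_{v,t}$ is a node of type L. Each $B_{v,t}$ is an R-track and each $\rho_{v,t}$ is a node of type R. The agents $\lambda_{v,t}^+$ and $\rho_{v,t}^-$ prefer the rung to their rail arc, if they have one.

A source–sink path in the ladder crosses exactly one rung, whose index we call $f(v)$. It uses $A_{v,i}$ exactly when $f(v)\ge i$, and uses $B_{v,j}$ exactly when $f(v)\le j$.

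For each constraint $(u,i,v,j)$, put a conflict between $A_{u,i}$ and $B_{v,j}$. Forbid all conflict edges.

**Bypasses.** Add inner nodes $\alpha_v,\beta_v$ for each item, and $k$ shared inner nodes $c_1,\dots,c_k$. For all $v$ and $j$, include the arcs
$$\sigma_v\to\alpha_v\to c_j\to\beta_v\to\tau_v .$$
Both agents of each new node rank their own edge first. After it, $\alpha_v^+$ and $\beta_v^-$ rank the nodes $c_j$ by increasing $j$, while $c_j^-$ and $c_j^+$ rank the items in one fixed order. Sources and sinks prefer the bypass arc to the ladder arc.

This instance $H$ has at most $|I|(8+4T(\ell+1))\le D$ agents. Apply the forbidden-edge version of Lemma 5. Then $n\le3D=768|I|^3T^2$.

**Completeness.** Suppose deleting a set $S$ with $|S|\le k$ permits a labelling $f$. Route each $v\notin S$ through rung $f(v)$. Route the $j$th item of $S$, in the fixed order, through $c_j$. This gives a feasible perfect matching of $H$. We check each kind of edge outside the matching.

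- Conflict edges and own edges in ladders do not block, by (F1) and (F2).
- The man of a left-rail arc is matched by his own edge, a rung or a bypass arc. He prefers each of these to the rail arc. The same holds for the woman of a right-rail arc.
- The man of rung $t$ wants it only if $v\notin S$ and $f(v)>t$. Its woman wants it only if $v\notin S$ and $f(v)<t$. So it does not block.
- For $v\notin S$, the agents of $\alpha_v$ and $\beta_v$ have their first choices.
- If $v$ is the $j$th item of $S$, then $\alpha_v^+$ wants the arc to $c_i$ only for $i<j$. In that case $c_i^-$ prefers her partner. The arcs from $c_i$ to $\beta_v$ are symmetric.

Only the own edges of used bypass nodes remain, and there are $3|S|$ of them. By Lemma 5, $\mathrm{OPT}\le3k$.

**Soundness.** From any feasible matching $M$ we obtain a valid deletion set of size at most $k+\mathrm{bp}(M)/D$.

If $\mathrm{bp}(M)\ge\ell^2=|I|D$, delete all items. Otherwise, let $N=M\cap E(H)$ leave $r$ agents of $H$ uncovered. By Lemma 5, $r\le\mathrm{bp}(M)/D$. Delete every item whose ladder is not perfectly matched within itself by $N$.

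Suppose $v$ is deleted although all agents of its ladder are covered. The ladder has equally many men and women, and $N$ contains no conflict edge. So $N$ contains both bypass arcs at $\sigma_v$ and $\tau_v$. Then $\alpha_v^+$ is uncovered or is matched to some $c_j^-$. Thus every deleted item accounts for a distinct uncovered agent or a distinct node $c_j$, and at most $r+k$ items are deleted.

Each remaining ladder determines a label $f(v)$. A violated constraint would give $\ell^2$ blocking edges by (F1), so there is none.

**Conclusion.** Run the approximation algorithm for every $k$ and return the smallest deletion set found. When $k$ is the optimal deletion number, $\mathrm{bp}(M)\le3k\cdot3D\,g(3D)$. The resulting set has size at most $k(1+9g(3D))$. ∎

**Remark.** Threshold Deletion also contains Length-Bounded Vertex Cut, in which one deletes non-terminal vertices so that every $a$–$b$ path has at least $T$ inner vertices. Require $f=1$ on out-neighbours of $a$, $f=T$ on in-neighbours of $b$, and $f(v)\le f(u)+1$ on arcs $u\to v$. Each requirement is a conjunction of threshold constraints. So an $n^{1+o(1)}$-approximation for SM-Forbidden would give a subpolynomial ratio for this cut problem, for which I know only polynomial ratios [3].

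## 5. Proof of Theorem 1(b)

In this section we view preferences as rankings of neighbours, with each agent ranking itself last. If $v$ is unmatched in $N$, we write $N(v)=v$.

A *stable partition* is a permutation $\pi$ of the agents such that:

1. If $\pi(v)\ne v$, then $v\pi(v)$ is an edge and $\pi(v)\succeq_v\pi^{-1}(v)$.
2. No edge $uv$ satisfies both $v\succ_u\pi^{-1}(u)$ and $u\succ_v\pi^{-1}(v)$.

Tan [19] proved that every instance has a stable partition, computable in polynomial time. Stable partitions were used to approximate the unrestricted problem in [4]. To handle forced edges we need to control fixed points as well as odd cycles.

**Lemma 8.** Let $\pi$ be a stable partition of $G$, let $S$ be a set of agents, and let $N$ be a stable matching of $G-S$. Then the number of odd cycles of $\pi$ of length at least three, plus the number of fixed points of $\pi$ in $S\cup V(N)$, is at most $|S|$.

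*Proof.* Define
$$A=\{v\notin S: N(v)\succ_v\pi^{-1}(v)\},\qquad B=\{v\notin S\cup A:\pi(v)\succ_v N(v)\}.$$

Let $v\in A$ and $w=N(v)$. Condition 2 gives $\pi^{-1}(w)\succeq_w v$, so $w\notin A$ and $\pi(w)\succeq_w v$. Also $\pi(w)\ne v$, since $\pi^{-1}(v)\ne w$. Thus $w\in B$. It follows that $|A|\le|B|$.

Let $w\in B$ and $z=\pi(w)$. If $z\notin S$, the stability of $N$ gives $N(z)\succ_z w=\pi^{-1}(z)$, so $z\in A$. Thus $\pi(B)\subseteq A\cup S$.

For each cycle $C$ of $\pi$, put $d(C)=|C\cap(A\cup S)|-|C\cap B|$. The two observations give
$$d(C)\ge0,\qquad \sum_C d(C)\le|S|. \tag{1}$$

If $|C|\ge3$, then $\pi(v)\succ_v\pi^{-1}(v)$ for all $v\in C$, so $C\subseteq A\cup S\cup B$. Hence $d(C)\equiv|C|\pmod 2$, and an odd such cycle has $d(C)\ge1$. A fixed point in $S\cup V(N)$ belongs to $A\cup S$, so its cycle has $d(C)=1$. The lemma follows from (1). ∎

**The algorithm.** Call the agents outside $V(Q)$ *free*. An edge within $V(Q)$ blocks either all feasible matchings or none. Let $b_0$ be the number that block all of them.

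An edge from a free agent $v$ to $q\in V(Q)$ is a *threat to $v$* if $q$ prefers it to its forced edge. Other edges between free agents and $V(Q)$ never block. Let $U$ be the set of free agents with a threat.

1. Take the graph induced on the free agents. Delete every edge that one of its ends ranks below one of its threats. Call the result $G'$.
2. Compute a stable partition $\pi$ of $G'$.
3. Drop one agent from each odd cycle of length at least three. Pair the remaining agents of each nontrivial cycle consecutively along the cycle.
4. Add $Q$ and return the resulting matching $M$.

**Analysis.** Let $W$ consist of the dropped agents and the fixed points in $U$. Each free agent $v\notin W$ does at least as well in $M$ as with $\pi^{-1}(v)$. By condition 2, no edge of $G'$ avoiding $W$ blocks $M$.

Each agent of $U\setminus W$ is matched in $G'$, and hence above all its threats. It therefore wants neither a threat nor an edge deleted on its account. So every blocking edge not within $V(Q)$ meets $W$, and
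$$\mathrm{bp}(M)\le b_0+\Delta|W| .$$

Let an optimal matching $M^*$ have $b_0+k$ blocking edges. Choose a free end of each of the $k$ blocking edges not within $V(Q)$. Let $S$ consist of the chosen agents and their $M^*$-partners. Then $|S|\le2k$.

Let $N$ be the restriction of $M^*$ to the free agents outside $S$. These agents have the same partners in $N$ as in $M^*$. Every agent of $U\setminus S$ is matched above all its threats, since otherwise it would be the only free end of a blocking edge. Hence $N$ is a matching of $G'-S$ covering $U\setminus S$. It is stable there by the choice of $S$.

Lemma 8 gives $|W|\le2k$. Therefore $\mathrm{bp}(M)\le b_0+2\Delta k\le2\Delta\cdot\mathrm{OPT}$. ∎

## 6. Proof of Theorem 2(b)

We may assume $Q=\emptyset$. Indeed, forbid all edges adjacent to forced edges and drop the forcing. Any solution can then be extended by $Q$ without creating a blocking edge. If $\mathrm{OPT}=0$, an optimal matching can be found in polynomial time [10]. So assume $\mathrm{OPT}\ge1$.

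**The relaxation.** Let $x$ be a fractional matching that vanishes on $P$. Write
$$x(v)=\sum_{e\ni v}x_e,\qquad a_v(e)=\sum_{f\succ_v e}x_f .$$
For $e=uw$, where $u$ is the man, put
$$s_e=a_u(e)+a_w(e)+x_e-1,\qquad s_e^-=\max(0,-s_e).$$
Choose $x$ minimising $\kappa=\sum_e s_e^-$ by linear programming. For an integral matching this sum counts the blocking edges, so $\kappa\le\mathrm{OPT}$.

For each agent $v$ we have $\sum_{e\ni v}x_e\big(a_v(e)+x_e/2\big)=x(v)^2/2$. Summing over $v$ gives
$$\sum_e x_es_e=\tfrac12\sum_v\big(x(v)^2-x(v)\big)\le0 .$$
Consequently
$$\sum_e x_e|s_e|\le2\sum_e x_es_e^-\le2\kappa. \tag{2}$$

**Rounding.** We use the interval representation of Teo and Sethuraman [20]. Since $x$ need not be stable, we replace their random point by a random window.

The intervals $I_v(e)=[a_v(e),a_v(e)+x_e]$ tile $[0,x(v)]$. Fix $\eta\in(0,\frac12]$ and choose $\theta$ uniformly from $[0,1-\eta]$. Its density is at most 2. Give each man $u$ and each woman $w$ the windows
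$$J_u=[\theta,\theta+\eta],\qquad J_w=[1-\theta-\eta,1-\theta].$$
Put
$$z_v(e)=|I_v(e)\cap J_v|/\eta,\qquad z_e=\min\big(z_u(e),z_w(e)\big).$$
Then $z$ is a fractional matching that vanishes on $P$.

Call $v$ *required* if $J_v\subseteq[0,x(v)]$. For such an agent, $\sum_{e\ni v}z_v(e)=1$. Let $M$ be a matching in the support of $z$ that covers as many required agents as possible, and let $r$ be the number it misses. The graph is bipartite, so $z$ is a convex combination of matchings in its support. Hence
$$r\le\sum_{v\text{ required}}\Big(1-\sum_{e\ni v}z_e\Big)\le\sum_{e=uw}|z_u(e)-z_w(e)| .$$

The reflection $t\mapsto1-t$ maps $J_w$ to $J_u$ and maps $I_w(e)$ to $I_u(e)-s_e$. Therefore
$$z_u(e)-z_w(e)=\frac1\eta\int_{I_u(e)}\big(\mathbf 1[t\in J_u]-\mathbf 1[t-s_e\in J_u]\big)\,dt .$$
For fixed $t$, the indicators differ with probability at most $4|s_e|$. With (2), this gives $\mathbb E[r]\le8\kappa/\eta$.

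At most $\Delta r$ blocking edges meet a missed required agent. Every other agent $v$ satisfies
$$a_v(e)+x_e<\max J_v\quad\text{for each edge $e$ that it wants.} \tag{3}$$
If $v$ is not required, this holds because $x(v)<\max J_v$. If $v$ is matched by $f$, then $z_f>0$, so $a_v(e)+x_e\le a_v(f)<\max J_v$.

When (3) holds at both ends of $e=uw$, we have
$$a_u(e)+x_e-\eta<\theta<1-a_w(e)-x_e .$$
This interval has length at most $\eta+s_e^-$. It follows that
$$\mathbb E[\mathrm{bp}(M)]\le2\eta m+2\kappa+8\Delta\kappa/\eta. \tag{4}$$

**Choice of $\eta$.** Put $K=\max(1,\kappa)\le\mathrm{OPT}$ and $\eta_0=\sqrt{\Delta K/m}$. If $\eta_0\ge\frac12$, any feasible matching has at most $m\le2\sqrt{m\Delta K}$ blocking edges. Otherwise choose a rational $\eta\in[\eta_0/2,\eta_0]$. Since $K\le m$, the right side of (4) is at most $20\sqrt{m\Delta K}$.

Finally, the support of $z$ and the set of required agents change at only $O(m+n)$ values of $\theta$. Trying one value in each resulting interval makes the algorithm deterministic. ∎

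## 7. Proof of Theorem 4

Min 2CNF Deletion asks for an assignment violating the fewest clauses of a 2CNF formula, with repeated clauses allowed. It has a randomised $O(\sqrt{\log N})$-approximation on $N$ variables [2]. Under the UGC it is NP-hard to approximate within any constant [6]. So it suffices to give the two reductions.

### From matchings to formulas

That stable matchings can be described by 2-clauses is known; see Feder [11]. We give a description in which the restrictions also become 2-clauses.

Let $E^*$ be the set of edges that lie in some stable matching. It is computable in polynomial time by forcing each edge in turn [13]. We need one standard fact: no stable matching $N$ gives both ends of an edge $e\in E^*$ something strictly better than $e$. To see this, apply (1) with $S=\emptyset$ and with $\pi$ a stable matching containing $e$. The cycle $e$ would have $d=2$.

For each agent $u$ and incident edge $e$, introduce a variable $X_{u,e}$ meaning "$u$ gets $e$ or better". Let $X'_{u,e}$ denote the variable of the preceding edge in $u$'s list, or false if $e$ is first. For every edge $e$ and both orderings $(u,v)$ of its ends, impose the following *hard* clauses:

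- (H1) $X'_{u,e}\Rightarrow X_{u,e}$.
- (H2) $X'_{u,e}\vee X_{v,e}$.
- (H3) $\neg X'_{u,e}\vee\neg X_{v,e}$, if $e\in E^*$.
- (H4) $X_{u,e}\Rightarrow X'_{u,e}$, if $e\notin E^*$.

Every stable matching satisfies them. Conversely, take a satisfying assignment, and say that $u$ *picks* $e$ if $X_{u,e}\wedge\neg X'_{u,e}$. By (H1), each agent picks at most one edge, and $X_{u,e}$ holds exactly when $u$ picks $e$ or better.

If $u$ picks $e=uv$, then $e\in E^*$ by (H4). Now (H2) gives $X_{v,e}$, and (H3) with the ends exchanged gives $\neg X'_{v,e}$. So $v$ picks $e$ too. The picked edges thus form a matching, which is stable by (H2).

For each restricted edge $e$, choose one end $u$. If $e\in P$, add the clause $X_{u,e}\Rightarrow X'_{u,e}$. If $e\in Q$, add the unit clauses $X_{u,e}$ and $\neg X'_{u,e}$; by (H1), at most one of the two fails. Subject to the hard clauses, exactly $|M\cap P|+|Q\setminus M|$ added clauses fail.

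Repeat each hard clause $|P|+|Q|+1$ times. An assignment violating a hard clause then costs more than any stable matching, so in that case we return an arbitrary stable matching. The formula has $O(n^2)$ variables.

### From formulas to matchings

A *block of order $d$* has agents $a_i,b_i$ for $i\in\mathbb Z_d$. For $0\le t<d$, the edge $a_ib_{i+t}$ has rank $t+1$ at $a_i$ and rank $d-t$ at $b_{i+t}$. Each matching $M_t=\{a_ib_{i+t}:i\in\mathbb Z_d\}$ is stable within the block.

For each variable take a block of order 2. Its agents $a_0$ and $b_0$ represent the positive and the negative literal. In each of the two perfect matchings exactly one of them has its first choice, and we declare that literal true.

For each clause take a block of order 3 and forbid the edge $a_0b_1$, which has rank 2 at both ends. Join $a_0$ to the agent of the first literal and $b_1$ to the agent of the second literal by *link edges*. A unit clause is treated as a repeated literal. Every agent ranks its link edges immediately above its last block edge.

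Given an assignment, match the variable blocks accordingly. In a clause block use $M_2$ if the first literal is true, $M_0$ if only the second is true, and $M_1$ otherwise. No link edge blocks, so this matching is stable. It contains one forbidden edge per violated clause.

Conversely, let $M$ be stable. Suppose a clause block contains $\mu$ edges of $M$ and meets $j$ link edges of $M$, so that $2\mu+j\le6$. Say that a matched agent *rejects* the block edges it ranks below its edge in $M$. Each of the $9-\mu$ non-matching block edges must be rejected. An internal pair makes two rejections in total, and an agent matched by a link makes one. Hence
$$9\le3\mu+j\le9-j/2 .$$
So $j=0$, $\mu=3$, and every non-matching block edge is rejected exactly once.

Thus $M$ has no link edges. By stability it matches every variable block perfectly, and so defines an assignment. If the forbidden edge of a clause is not in $M$, one of its ends does not reject it. That end has its last choice and wants its link edge. The agent at the other end of the link must then have its first choice, so the clause is satisfied. The assignment therefore violates at most $|M\cap P|$ clauses. ∎
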